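\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\title{\large\bf A Short Proof that Planar Graphs of Girth at least Five\\
are Square $(\Delta+2)$-Choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf ABSTRACT}
\medskip
\noindent
Bonamy, Cranston, and Postle showed that the square of a planar graph with girth
at least five and maximum degree $\Delta>1730^2$ is $(\Delta+2)$-choosable, and
even $(\Delta+2)$-paintable. We give a short, self-contained proof of both
statements, which needs only $\Delta\ge 365^2$.

\section{Introduction}
\label{sec:intro}

Among the many coloring problems for planar graphs, one of the most studied asks
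for distinct colors on any two vertices at distance at most 2. This amounts to
coloring the \emph{square} $G^2$, the graph on $V(G)$ in which all such pairs are
adjacent. If $G$ has maximum degree $\Delta$, then at least $\Delta+1$ colors are
needed. Wegner~\cite{Wegner} conjectured that $\lfloor 3\Delta/2\rfloor+1$ colors
suffice when $G$ is planar and $\Delta\ge 8$, and a proof for large $\Delta$
appears in a recent preprint of Lu and Wang~\cite{LuWang}. The examples attaining
Wegner's bound are full of 4-cycles, and far fewer colors are needed when the
\emph{girth}, the length of a shortest cycle, is at least five.

We work with list coloring. Given a list $L(v)$ of colors for each vertex $v$, an
\emph{$L$-coloring} is a proper coloring that gives every vertex a color from its
list. A graph is \emph{$k$-choosable} if it has an $L$-coloring whenever all
lists have size $k$, and $G$ is \emph{square $k$-choosable} if this holds for
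$G^2$.

Wang and Lih~\cite{WangLih} conjectured that $\chi(G^2)=\Delta+1$ for planar
graphs with girth at least five and $\Delta$ large. Borodin et al.~\cite{BGINT}
confirmed this for girth at least seven, but found counterexamples with girth
six. For girth six, Dvo\v{r}\'ak et al.~\cite{DKNS} showed that one extra color
is enough, and they proposed the same bound for girth five.

\begin{conj}[Dvo\v{r}\'ak, Kr\'al', Nejedl\'y, and \v{S}krekovski~\cite{DKNS}]
\label{conj:dkns}
Every planar graph $G$ with girth at least five and sufficiently large maximum
degree $\Delta$ satisfies $\chi(G^2)\le\Delta+2$.
\end{conj}

Bonamy, Cranston, and Postle~\cite{BCP} proved Conjecture~\ref{conj:dkns}, for
list coloring and paintability as well, when $\Delta\ge 1730^2+1=2{,}992{,}901$.
Choi, Cranston, and Pierron~\cite{CCP} extended their approach to planar graphs
with no 4-cycles and $\Delta\ge 23{,}769{,}500^2$; see the survey~\cite{Survey}
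for related results. Our purpose is to give a short proof of the theorem
of~\cite{BCP}. The threshold also drops, by a factor of more than 20.

\begin{theorem}
\label{th:main}
Every planar graph with girth at least five and maximum degree
$\Delta\ge 365^2=133{,}225$ is square $(\Delta+2)$-choosable.
\end{theorem}

Section~\ref{sec:paint} derives the paintability version from the same argument.
Two examples, both discussed in~\cite{BCP}, show that neither the number of
colors nor the girth can be lowered. First, join $u$ to $v$ by one path of length
2 and $\Delta-1$ paths of length 3. The girth is five, and $u$, $v$, and the
neighbors of $u$ need $\Delta+2$ colors. Second, replace each edge of a triangle
by $p$ paths of length 2. The girth is four and $\Delta=2p$, but the $3p$ new
vertices need distinct colors.

We keep the overall plan of~\cite{BCP}. We contract onto the vertices of high
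degree, find a long run of parallel edges, and recolor the two corresponding
cliques of $G^2$ using kernels. The greedy reductions in Lemma~\ref{lem:basic},
the bound of three in Lemma~\ref{lem:three}, and the device of treating the last
three vertices of each clique specially also come from that paper. Three things
are different.

First, we contract \emph{every} vertex into a nearest vertex of high degree. The
multigraph in~\cite{BCP} retains two kinds of low-degree vertices, and handling
them takes an extremal argument with nine claims~\cite[Lemma~3.7]{BCP}. Ours
retains none and still has no loops, so one application of Euler's formula
replaces that argument. Second, the structure of $G$ along the run follows from a
single fact, that the edges leaving a subtree are consecutive. Third, we orient
the two cliques by means of a vertex cover, which makes their kernels immediate.
The ingredients are familiar in other settings. Runs of short paths between two
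vertices appear as the \emph{bunches} of Borodin et al.~\cite{BBGH}, and
contracting a breadth-first forest is a standard tool for planar graphs.

\section{Definitions and notation}
\label{sec:defs}

We write $d(v)$, $N(v)$, and $N[v]$ for the degree, neighborhood, and closed
neighborhood of $v$ in $G$, and add a subscript to refer to another graph. For a
vertex set $S$, let $N[S]=\bigcup_{v\in S}N[v]$. Note that
$d_{G^2}(v)\le\sum_{u\in N(v)}d(u)$, and that every edge of $G^2$ missing from
$(G-uv)^2$ is incident with $u$ or $v$. We use the girth only through the fact
that \emph{any two vertices are joined by at most one path of length at most 2};
that is, there are no 3-cycles or 4-cycles.

In a plane multigraph, the edges at each vertex have a cyclic order, and an
\emph{angle} is the gap between two successive edges. The length $\ell(f)$ of a
face $f$ is the number of its angles. A \emph{2-face} has length 2, and a
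\emph{$3^+$-face} has length at least 3.

An \emph{orientation} $D$ of a graph directs each edge in one or both directions,
and $d^+_D(v)$ is the number of out-neighbors of $v$. A \emph{kernel} is an
independent set that contains an out-neighbor of every vertex outside it. We call
$D$ \emph{kernel-perfect} if each of its induced subdigraphs has a kernel.

\section{Proof of Main Theorem}
\label{sec:proof}

Fix $k\ge365^2$. We show that every planar graph with girth at least five and
maximum degree at most $k$ is square $(k+2)$-choosable. Suppose not. Let $G$ be a
counterexample with $|V(G)|+|E(G)|$ minimum, drawn in the plane, and let $L$ give
lists of size $k+2$ from which $G^2$ cannot be colored.

Let $B$ be the set of vertices of degree greater than 365, and let
$W=V(G)\setminus N[B]$. Each $w\in W$ has $d_{G^2}(w)\le 365^2\le k$, so the
vertices of $W$ can always be colored last. We will find 37 short paths lying
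side by side between two vertices of $B$, and then show that the middle ones can
be recolored. We start with the greedy reductions.

\begin{lemma}
\label{lem:basic}
The graph $G$ is connected and has minimum degree at least 2. If $uw\in E(G)$ and
$w\in W$, then $d_{G^2}(u)\ge k+3$. In particular, $W$ is independent, and no
edge with an end in $W$ has both ends of degree 2.
\end{lemma}

\begin{proof}
Connectivity is clear from minimality. If $d(v)\le1$, then $(G-v)^2=G^2-v$ and
$d_{G^2}(v)\le k$, so an $L$-coloring of $(G-v)^2$ extends to $v$. Now let $uw$
be an edge with $w\in W$ and $d_{G^2}(u)\le k+2$. Take an $L$-coloring of
$(G-uw)^2$ and uncolor $u$ and $w$. At most $k+1$ neighbors of $u$ in $G^2$ are
colored, so we can color $u$ and then $w$, a contradiction. For the last
statement, note that $d_{G^2}(u)\le k+2$ if $u\in W$ or if $d(u)=d(w)=2$.
\end{proof}

Since $W$ is independent and $G$ has no isolated vertex, every vertex is within
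distance 2 of $B$. For each $v\notin B$, choose as its \emph{parent} a neighbor
that is closer to $B$. This partitions $V(G)$ into trees $T_r$, one rooted at
each $r\in B$. The \emph{depth} of a vertex in its tree equals its distance from
$B$, so $W$ is exactly the set of vertices of depth 2. A \emph{link} is an edge
of $G$ that lies in none of the trees. Let $M$ be the plane multigraph obtained
by contracting each tree to its root. It is connected, its vertex set is $B$, and
its edges are the links.

\begin{lemma}
\label{lem:M}
The multigraph $M$ has no loops, and its minimum degree is at least 366.
\end{lemma}

\begin{proof}
Since $W$ is independent, the depths of the two ends of a link sum to at most 3.
So a link with both ends in one tree would lie on a cycle of length at most 4.
Hence $M$ has no loops. For each $r\in B$, the tree $T_r$ has one edge for each
vertex other than $r$, so
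\[
d_M(r)=d(r)+\sum_{v\in V(T_r)\setminus\{r\}}(d(v)-2)\ge d(r)\ge 366. \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:run}
Some two vertices $a$ and $b$ of $M$ are joined by 74 edges that are consecutive
around $a$ and, in the same or the reverse order, around $b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:M}, every face of $M$ has length at least 2. Euler's formula
gives $\sum_f(\ell(f)-2)=2|B|-4$. Since $\ell\le3(\ell-2)$ when $\ell\ge3$, the
$3^+$-faces have fewer than $6|B|$ angles in total. So some vertex $a$ has at
most five angles in $3^+$-faces. Cut the cyclic order at $a$ at these angles, or
at an arbitrary angle if there are none. One of the resulting runs has at least
$\lceil 366/5\rceil=74$ edges. Any two successive edges of this run bound a
2-face, so they have the same other end $b$ and are also successive around $b$.
\end{proof}

Each of these 74 links extends through $T_a$ and $T_b$ to an $a$--$b$ path of
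length at most 4 in $G$. At most one of these paths has length at most 2. So we
can choose 37 consecutive links $e_{-18},\ldots,e_{18}$ whose paths
$P_{-18},\ldots,P_{18}$ all have length 3 or 4. Write
\[
P_i=a\,x_i\,y_i\,b \qquad\text{or}\qquad P_i=a\,x_i\,w_i\,y_i\,b;
\]
see Figure~\ref{fig:paths}. Being adjacent to $a$, the vertex $x_i$ has depth at
most 1, whereas in $T_b$ it would have depth at least 2. So $x_i$ is a child of
$a$, and likewise $y_i$ is a child of $b$. Hence $w_i$, if it exists, has depth 2
and lies in $W$.

Two of these paths may share an internal vertex, but the girth limits how. If
$x_i=x_j$ and $y_i=y_j$, then $P_i=P_j$, so $i=j$. If $w_i=w_j$, then $x_i=x_j$
and $y_i=y_j$, so again $i=j$. Thus each $w_i$ lies on only one of the paths.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.3,yscale=0.8,
  v/.style={draw,circle,fill=black,minimum size=5pt,inner sep=0pt},
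  w/.style={draw,circle,fill=white,minimum size=5pt,inner sep=0pt},
  b/.style={draw,rectangle,fill=black,minimum size=7pt,inner sep=0pt}]
\node[b,label=above:$a$] (a) at (2.25,4.4) {};
\node[b,label=below:$b$] (b) at (2.25,0) {};
\foreach \i/\p in {1/0,2/1.5,3/3,4/4.5}{
  \node[v] (x\i) at (\p,3.2) {};
  \node[v] (y\i) at (\p,1.2) {};
  \draw (a) -- (x\i);
  \draw (b) -- (y\i);
  \draw[dashed] (x\i) -- (y\i);
}
\node[w] (w1) at (0.75,2.2) {};
\node[w] (w2) at (2.25,2.2) {};
\draw (x2) -- (w1);
\draw[dashed] (w1) -- (y1);
\draw[dashed] (x2) -- (w2);
\draw (w2) -- (y3);
\node at (5.5,3.2) {$x_i$};
\node at (5.5,2.2) {$w_i$};
\node at (5.5,1.2) {$y_i$};
\end{tikzpicture}
\caption{Six consecutive paths. Links are dashed and vertices of $W$ are white.}
\label{fig:paths}
\end{figure}

The next lemma shows that the paths account for all of $G$ near their middle.

\begin{lemma}
\label{lem:interval}
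Let $h<i<j$, and let $v$ be a vertex of $P_i$ that lies on neither $P_h$ nor
$P_j$. Then the paths containing $v$ are consecutive, their indices lie strictly
between $h$ and $j$, and every edge of $G$ at $v$ lies on one of them.
\end{lemma}

\begin{proof}
Note that $v\notin\{a,b\}$. By symmetry, assume that $v$ is in $T_a$. Let $E_v$
be the set of links with an end at $v$ or at a child of $v$, so that $v$ lies on
$P_m$ if and only if $e_m\in E_v$. The order of the links around $a$ in $M$ is
the order in which we cross them when walking closely around $T_a$. This walk
goes around the subtree below $v$ in one stretch, so the links of $E_v$ are
consecutive around $a$. They include $e_i$ but neither $e_h$ nor $e_j$, so they
form an interval of $e_{h+1},\ldots,e_{j-1}$.

It remains to consider the edges at $v$. The edge to its parent lies on $P_i$,
and each link at $v$ belongs to $E_v$. A child $u$ of $v$ is a leaf of $T_a$ with
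$d(u)\ge2$, so it is an end of some link $e_m\in E_v$, and then $vu$ lies on
$P_m$.
\end{proof}

\begin{lemma}
\label{lem:three}
If $|i|\le15$ and $v$ is an internal vertex of $P_i$, then $v$ lies on at most
three of the paths. These are consecutive, and they contain every edge at $v$.
\end{lemma}

\begin{proof}
We claim that no internal vertex lies on four consecutive paths. Otherwise, by
symmetry, $x_h=x_{h+1}=x_{h+2}=x_{h+3}$ for some $h$, and so
$y_h,\ldots,y_{h+3}$ are distinct. Since $x_h$ and $b$ have at most one common
neighbor, $P_j$ has length 4 for some $j\in\{h+1,h+2\}$. Neither $w_j$ nor $y_j$
lies on $P_{j-1}$ or $P_{j+1}$, so both have degree 2 by
Lemma~\ref{lem:interval}. This contradicts Lemma~\ref{lem:basic}.

By the claim, $v$ misses one of $P_{i-3},P_{i-2},P_{i-1}$ and one of
$P_{i+1},P_{i+2},P_{i+3}$. Now Lemma~\ref{lem:interval} and the claim give the
result.
\end{proof}

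Let $X=\{x_i:|i|\le13\}$ and $Y=\{y_i:|i|\le13\}$. These are disjoint cliques of
$G^2$. Call $x_j$ and $y_j$ \emph{partners}, for each $j$. By
Lemma~\ref{lem:three}, a vertex of $X\cup Y$ has at most three partners.

\begin{corollary}
\label{cor:nbrs}
Every neighbor in $G^2$ of a vertex $x\in X$ is a partner of $x$ or lies in
$N[a]\cup\{b\}\cup W$. The same holds for $Y$, with $a$ and $b$ exchanged. Every
edge of $G^2$ between $X$ and $Y$ joins two partners.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:three}, each neighbor of $x$ in $G$ other than $a$ is $w_j$ or
$y_j$, for some $j$ with $x_j=x$ and $|j|\le15$. Applying the lemma to this
neighbor gives $N(w_j)=\{x,y_j\}$ in the first case, and
$N(y_j)\subseteq N(a)\cup\{b\}\cup W$ in the second. This proves the first
statement, and the second is symmetric. Finally, no $y\in Y$ is adjacent to $a$,
since all edges at $y$ lie on the paths. So $Y$ is disjoint from
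$N[a]\cup\{b\}\cup W$, which proves the third.
\end{proof}

To color $X\cup Y$ we use two lemmas on kernels. The first is due to Bondy,
Boppana, and Siegel (see~\cite{AlonTarsi,Galvin}); we recall its proof.

\begin{lemma}
\label{lem:kernel}
If a graph has a kernel-perfect orientation $D$, and each vertex $v$ has a list
of more than $d_D^+(v)$ colors, then the graph can be colored from these lists.
\end{lemma}

\begin{proof}
Pick a color $c$ from some list, and use it on a kernel of the subdigraph induced
by the vertices whose lists contain $c$. Delete this kernel, and remove $c$ from
all lists. Each remaining vertex that loses a color also loses an out-neighbor,
so we finish by induction.
\end{proof}

\begin{lemma}
\label{lem:twocliques}
Let $H$ be a graph whose vertex set is partitioned into two linearly ordered
cliques, and let $C\subseteq V(H)$ contain an end of every edge between them.
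Direct each edge within a clique toward its earlier end, and each edge between
the cliques toward every end that it has in $C$. This orientation is
kernel-perfect.
\end{lemma}

\begin{proof}
The hypotheses pass to induced subgraphs, so it is enough to find one kernel. The
first vertices of the nonempty cliques form a kernel, unless there are two of
them and they are adjacent. In that case one of them, say $z$, is in $C$, so all
neighbors of $z$ point to $z$. The non-neighbors of $z$ lie in the other clique.
Hence $z$ and its first non-neighbor, if it has any, form a kernel.
\end{proof}

We apply this to $H=G^2[X\cup Y]$. Let $Z=X\cup Y\cup W$; this is the set that we
will recolor.

\begin{lemma}
\label{lem:orient}
The graph $H$ has a kernel-perfect orientation $D$ in which every vertex $v$
satisfies
\[
d_D^+(v)+|N_{G^2}(v)\setminus Z|\le k+1.
\]
\end{lemma}

\begin{proof}
Let $C$ consist of the vertices of $H$ of the form $x_i$ with $i\le0$ or $y_i$
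with $i\ge0$. By Corollary~\ref{cor:nbrs}, it contains an end of every edge
between $X$ and $Y$. Order $X$ so that it ends with $x_{-5},x_{-8},x_{-11}$, and
order $Y$ so that it ends with $y_5,y_8,y_{11}$. These six vertices are distinct
by Lemma~\ref{lem:three}. Let $D$ be the orientation from
Lemma~\ref{lem:twocliques}.

By symmetry, assume that $v\in X$. Let $F$ consist of the out-neighbors of $v$ in
$D$ and the vertices of $N_{G^2}(v)\setminus Z$; we must show that $|F|\le k+1$.
By Corollary~\ref{cor:nbrs}, each vertex of $F$ is a partner of $v$ or lies in
the set $A=(N[a]\cup\{b\})\setminus\{v\}$, which has size at most $k+1$.

If $v$ is not among the last three vertices of $X$, then those three vertices lie
in $A\setminus F$. Since $v$ has at most three partners, $|F|\le |A|-3+3\le k+1$.

Otherwise, Lemma~\ref{lem:three} shows that each partner of $v$ is $y_j$ for some
$j$ with $-13\le j\le-3$. So $y_j\in Y$. By the same lemma, $y_j$ lies only on
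paths of negative index, so $y_j\notin C$ and $y_j$ is not an out-neighbor of
$v$. Thus $F$ contains no partner of $v$, and $|F|\le|A|\le k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $e$ be an edge of $P_0$ incident with neither $a$ nor $b$, so that both ends
of $e$ are in $Z$. By minimality, $(G-e)^2$ has an $L$-coloring. Uncoloring $Z$
leaves an $L$-coloring of $G^2-Z$. By Lemma~\ref{lem:orient}, each
$v\in X\cup Y$ has more than $d_D^+(v)$ colors in its list that appear on none of
its neighbors in $G^2$. So Lemma~\ref{lem:kernel} extends the coloring to
$X\cup Y$. Finally, we color $W$ greedily. This gives an $L$-coloring of $G^2$,
contrary to the choice of $L$.
\end{proof}

We have not tried to optimize the constant. We also note that the proof works on
a surface of Euler genus $\gamma$ if 365 is replaced by $73(3\gamma+5)$. Indeed,
take a cellular embedding of $G$ of Euler genus at most $\gamma$. Only the count
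in Lemma~\ref{lem:run} changes. Since $|B|\ge2$, the $3^+$-faces now have at most
$6|B|-12+6\gamma<(3\gamma+6)|B|$ angles, so some vertex has at most $3\gamma+5$
of them, and we again get a run of 74 edges.

\section{Paintability and a Coloring Algorithm}
\label{sec:paint}

In the \emph{$t$-painting game}, each round consists of Lister naming a nonempty
set of uncolored vertices and Painter coloring an independent subset of it.
Painter loses if some vertex has been named $t$ times and is still uncolored. A
graph is \emph{$t$-paintable} if Painter can always color every vertex without
losing. The reductions of Section~\ref{sec:proof} can be assembled into a single
orientation of $G^2$, and this gives Painter a strategy.

\begin{theorem}
\label{th:paint}
Let $k\ge365^2$, and let $G$ be a planar graph with girth at least five and
maximum degree at most $k$. Then $G^2$ has a kernel-perfect orientation with all
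out-degrees at most $k+1$. Consequently, $G^2$ is $(k+2)$-paintable.
\end{theorem}

\begin{proof}
Suppose that the vertices of a graph are partitioned into a sequence of layers,
each with a kernel-perfect orientation, and direct every edge between two layers
toward the earlier one. The result is kernel-perfect. Indeed, given a vertex set,
take a kernel of its part in the first layer, discard all neighbors of this
kernel, and continue with the next layer.

Now use induction on $|V(G)|+|E(G)|$. We may assume that $G$ is nonempty and
connected. Define $B$ and $W$ as before, and choose layers as follows.
\begin{enumerate}
\item[(a)] If some vertex $v$ has $d(v)\le1$, then let $G'=G-v$, and take the
layers $V(G')$ and $\{v\}$.
\item[(b)] Otherwise, if some edge $uw$ has $w\in W$ and $d_{G^2}(u)\le k+2$,
then let $G'=G-uw$, and take the layers $V(G)\setminus\{u,w\}$, $\{u\}$, and
$\{w\}$.
\item[(c)] Otherwise, $G$ satisfies the conclusions of Lemma~\ref{lem:basic},
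which are all that we used from minimality to reach Lemma~\ref{lem:orient}. Let
$G'=G-e$, with $e$ as in the proof of Theorem~\ref{th:main}. Take the layer
$V(G)\setminus Z$, then the layer $X\cup Y$ oriented by $D$, and then the
vertices of $W$ one at a time.
\end{enumerate}
In each case $G^2$ and $(G')^2$ induce the same graph on the first layer, and we
orient it by induction. Every vertex outside the first layer has out-degree at
most $k+1$: in (a) and (b) by its degree in $G^2$, and in (c) by
Lemma~\ref{lem:orient} and the degree bound for $W$. This gives the orientation.

Painter answers each set named by Lister with a kernel of the subdigraph that it
induces. Whenever a vertex is named but not colored, one of its out-neighbors is
colored. This happens at most $k+1$ times for each vertex, so Painter wins.
\end{proof}

All of these steps are constructive. Unwinding the induction partitions $V(G)$
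into layers, each of which is a single vertex or an induced subdigraph of a
digraph from Lemma~\ref{lem:twocliques}, where we have an explicit rule for
kernels. So Painter's strategy runs in polynomial time, and so does the coloring
procedure of Lemma~\ref{lem:kernel}.

\end{document}
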